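\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LY}{\mathrm{LY}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gaps}{gaps}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
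\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Gap distributions via rotations]{Gap distributions of Fourier quasicrystals\\ via torus rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon and Vinzant proved that the gaps of a one-dimensional Fourier quasicrystal with positive integer masses have a limiting distribution. It is absolutely continuous apart from finitely many atoms, it is purely atomic only in the periodic case, and its support contains every gap.

We give a short proof of this theorem. A winding number labels the zeros of a real-rooted exponential polynomial so that the $j$-th gap becomes $g(j\ba)$, where $g$ is a continuous function on a closed subgroup of a torus. Existence is then Weyl's theorem. Near any point $\x_0$, the function $g$ can contribute only one atom, at $g(\x_0)$, and no other singular part. The same function gives short proofs of their results on the dependence on the frequencies and on generic uniform discreteness.
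\end{abstract}

\maketitle

\section{Introduction}

The atoms of a one-dimensional Fourier quasicrystal with positive integer masses are the zeros of an exponential polynomial \cite{OU}. Alon and Vinzant \cite{AV} described the statistics of the gaps between these atoms by studying a dynamical system on a possibly singular hypersurface in a torus. In this paper that system is replaced by a rotation, after which their theorem needs only classical analysis.

\subsection{Fourier quasicrystals}
A \emph{Fourier quasicrystal} is a measure $\mu$ on $\R$ such that $\mu$ and $\hat\mu$ are measures with locally finite supports, and $|\mu|$ and $|\hat\mu|$ are tempered. It is an \emph{$\N$-FQ} if it is nonzero and the masses of its atoms are positive integers. We then write $\mu=\sum_j\delta_{x_j}$ with $x_j\le x_{j+1}$, repeating each atom according to its mass. The numbers $x_{j+1}-x_j\ge0$ are the \emph{gaps} of $\mu$. A probability measure $\rho$ is the \emph{gap distribution} of $\mu$ if
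\begin{equation}\label{eq:def}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N h(x_{j+1}-x_j)=\int h\,d\rho\qquad\text{for all }h\in C(\R).
\end{equation}

\subsection{$\N$-FQs and exponential polynomials}
Let $\D$ be the open unit disk and $\T$ its boundary. A polynomial $p(z_1,\dots,z_n)$ is \emph{Lee-Yang} if it vanishes nowhere on $\D^n\cup(\C\setminus\overline\D)^n$. We write $\LY_\bd(n)$ for the set of those with degree $d_k\ge1$ in $z_k$, and $|\bd|=\sum_k d_k$. Let $\mu_{p,\ell}$ count the zeros of
\[t\mapsto p(\exp(it\ell))=p(e^{it\ell_1},\dots,e^{it\ell_n})\]
with multiplicity. Kurasov and Sarnak \cite{KS} discovered that $\mu_{p,\ell}$ is an $\N$-FQ when $p$ is Lee-Yang and $\ell\in\R_+^n$. In the other direction there is the following result of Olevskii and Ulanovskii; see \cite[\S1]{ACV} for this formulation with multiplicities.

\begin{thm}[Inverse result \cite{OU}]\label{thm:OU}
Every $\N$-FQ counts, with multiplicity, the zeros of a finite sum $\sum_k b_ke^{i\omega_kt}$, with $b_k\in\C$ and $\omega_k\in\R$, that has only real zeros.
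\end{thm}

This is also the starting point of \cite{AV}, and it is the only fact about Fourier quasicrystals used here. Alon, Cohen and Vinzant \cite{ACV} went on to show that such a sum always comes from a Lee-Yang polynomial. We do not need that theorem.

\subsection{Main results}
Our purpose is a simple proof of the following theorem, which is \cite[Theorem 1.13]{AV}.

\begin{thm}[Gap distribution, Alon--Vinzant]\label{thm:main}
Every $\N$-FQ $\mu$ has a gap distribution $\rho$. Moreover,
\begin{enumerate}
\item $\rho$ is the sum of finitely many atoms and an absolutely continuous measure $\rho_{ac}$;
\item $\rho_{ac}$ vanishes exactly when $\mu$ is periodic;
\item $\rho(I)>0$ for every open set $I$ that contains a gap of $\mu$.
\end{enumerate}
\end{thm}

The proof in \cite{AV}, the only one we know of, extends the method of Barra and Gaspard for quantum graphs \cite{BG,BW}. There a gap is the time that a linear flow takes to return to the torus zero set of a Lee-Yang polynomial. The return time is discontinuous at the singular points of this set. The argument therefore develops a layer decomposition of the set, using stable polynomials and subanalytic geometry, and an ergodic theorem for the first-return map. Parts (1) and (2) also draw on Zariski density of the torus zeros, the coarea formula, and Lang's $G_m$ theorem from Diophantine geometry.

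None of these tools appears below. We sample the flow at multiples of the \emph{mean} gap instead of at the zeros, and this leads to the following description.

\begin{thm}[Gaps along a rotation]\label{thm:rotation}
For every $\N$-FQ there are a nonzero vector $\bd\in\Z^n$, a point $\ba$ of the compact group
\begin{equation}\label{eq:G}
G=\{\x\in\R^n/2\pi\Z^n:\langle\bd,\x\rangle\equiv0 \bmod 2\pi\},
\end{equation}
and a continuous function $g:G\to\R_{\ge0}$, such that $(j\ba)_{j\ge1}$ is equidistributed in $G$ and, after a shift of the index,
\[x_{j+1}-x_j=g(j\ba)\qquad\text{for all }j\in\Z.\]
\end{thm}

Thus $\rho$ is the image of Haar measure under $g$. Since $g$ remains continuous where zeros collide, multiple zeros and repeated factors need no separate treatment.

\begin{remark}[Earlier ideas]
Writing the zeros of an almost periodic entire function as $Lj+\psi(j)$, with $\psi$ almost periodic, goes back to Krein and Levin \cite[Appendix VI]{Levin}; see also \cite{Fav}. Theorem \ref{thm:rotation} is an explicit form of that representation. We prove it by the classical method of counting zeros of exponential sums with the argument principle and Rolle's theorem (see \cite{Langer}). Lemma \ref{lem:null} adds a parameter to the standard proof that the zero set of an analytic function is null \cite{Mit}. Following a cluster of zeros through its power sums is the device behind Weierstrass preparation, and Wei \cite{Wei} has recently used it to classify Fourier quasicrystals.
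\end{remark}

The function $g$ also shortens other results of \cite{AV}. For $p\in\LY_\bd(n)$ and real $\x$, the polynomial $p_\x(s)=p(s\exp(i\x))$ has $|\bd|$ roots on $\T$. Let $\gaps(p_\x)$ give mass $1/|\bd|$ to each angle between cyclically consecutive roots.

\begin{thm}[Dependence on $p$ and $\ell$, Alon--Vinzant]\label{thm:dep}
Let $p\in\LY_\bd(n)$.
\begin{enumerate}
\item There is a weakly continuous family $(\nu_{p,\ell})_{\ell\in\R_+^n}$ of probability measures such that $\nu_{p,\ell}$ is the gap distribution of $\mu_{p,\ell}$ whenever $\ell$ has $\Q$-linearly independent entries.
\item For $\one=(1,\dots,1)$, the measure $\nu_{p,\one}$ is the average of $\gaps(p_\x)$ over $\x\in\R^n/2\pi\Z^n$.
\item If $p$ is irreducible and has more than two monomials, and $\ell\in\R_+^n$ has $\Q$-linearly independent entries, then $\nu_{p,\ell}$ is absolutely continuous.
\end{enumerate}
\end{thm}

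The last statement is \cite[Theorem 1.11]{AV}, with a simpler perturbation.

\begin{thm}[Minimal gap, Alon--Vinzant]\label{thm:min}
Let $n\ge2$, let $p=\sum_\alpha c_\alpha\z^\alpha\in\LY_\bd(n)$, and let $\ell\in\R_+^n$ have $\Q$-linearly independent entries. Consider the conditions
\begin{enumerate}
\item[(i)] $p$ and $\nabla p$ have no common zero in $\T^n$;
\item[(ii)] some irreducible factor of $p$ is not a binomial.
\end{enumerate}
Both hold if and only if $\mu_{p,\ell}$ is non-periodic and has unit masses and uniformly discrete support. Together they define a semialgebraic, open and dense subset of $\LY_\bd(n)$. Moreover, for every $p\in\LY_\bd(n)$ and $\lambda>0$, the polynomial
\[p_\lambda(\z)=\sum_\alpha\Bigl(1+i\lambda\bigl(|\alpha|-\tfrac12|\bd|\bigr)\Bigr)^{|\bd|-1}c_\alpha\z^\alpha\]
lies in $\LY_\bd(n)$ and satisfies \textup{(i)}.
\end{thm}

We do not revisit the remaining results of \cite{AV}, which concern the arithmetic of the support, sharp density bounds, and the finer dependence on $p$.

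Section \ref{sec:prelim} contains three preliminary lemmas. Theorem \ref{thm:rotation} is proved in Section \ref{sec:rotation}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Sections \ref{sec:dep} and \ref{sec:min}, which the main proof does not use, prove Theorems \ref{thm:dep} and \ref{thm:min}.

\section{Preliminaries on exponential polynomials and analytic functions}\label{sec:prelim}

Given a Laurent polynomial $p=\sum_\alpha c_\alpha\z^\alpha$ in $n$ variables and $\ell\in\R^n$, put
\[f_\x(t)=p(\exp(i(\x+t\ell))),\qquad \x\in\R^n/2\pi\Z^n,\quad t\in\C.\]

\begin{Def}\label{def:pair}
We call $(p,\ell)$ a \emph{real-rooted pair} if
\begin{enumerate}
\item[(a)] there is $\bd\in\Z^n$ with $c_0c_\bd\ne0$ and $\langle\bd,\ell\rangle>0$, such that $0<\langle\alpha,\ell\rangle<\langle\bd,\ell\rangle$ for all exponents $\alpha\ne0,\bd$ of $p$;
\item[(b)] every $f_\x$ has only real zeros.
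\end{enumerate}
For such a pair, let $G$ be the group \eqref{eq:G}, let $\mm$ be its Haar probability measure, and set
\[L=\frac{2\pi}{\langle\bd,\ell\rangle},\qquad \ba=L\ell\in G.\]
\end{Def}

Write $\bd=\gamma\bd'$ with $\gamma\in\N$ and $\bd'$ primitive. Completing $\bd'$ to a basis of $\Z^n$ gives linear coordinates in which
\begin{equation}\label{eq:components}
G\cong(\Z/\gamma\Z)\times(\R/2\pi\Z)^{n-1}.
\end{equation}
So $G$ has $\gamma$ components, and on each of them $\mm$ is a multiple of Lebesgue measure.

\begin{lem}[Real-rooted translates, cf.\ {\cite[\S3]{ACV}}]\label{lem:pair}
Every $\N$-FQ equals $\mu_{p,\ell}$ for a real-rooted pair in which $\ell$ has $\Q$-linearly independent entries.
\end{lem}

\begin{proof}
Let $f$ be the sum given by Theorem \ref{thm:OU}. It has a zero, so it has at least two frequencies. After dividing by an exponential, the smallest frequency is $0$. Let $\ell_1,\dots,\ell_n$ be a basis of the free abelian group generated by the frequencies. Then $f(t)=p(\exp(it\ell))$ for a Laurent polynomial $p$ that satisfies (a).

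By Kronecker's theorem the line $\R\ell$ is dense in $\R^n/2\pi\Z^n$, so each $f_\x$ is a locally uniform limit of real translates of $f$. It is not identically zero, as it tends to $c_0$ when $\im t\to+\infty$. Hurwitz's theorem, applied in the upper and lower half-planes, gives (b).
\end{proof}

\begin{lem}[Weyl]\label{lem:weyl}
If $\ell$ has $\Q$-linearly independent entries, then
\[\lim_{N\to\infty}\frac1N\sum_{j=1}^NH(j\ba)=\int_GH\,d\mm\qquad\text{for all }H\in C(G).\]
\end{lem}

\begin{proof}
By Stone--Weierstrass it suffices to take $H(\x)=e^{i\langle\bk,\x\rangle}$ with $\bk\in\Z^n$. If $\bk\in\Z\bd$, then $H\equiv1$ on $G$. Otherwise $\langle\bk,\ell\rangle/\langle\bd,\ell\rangle\notin\Z$, so $H(\ba)\ne1$ and both sides vanish.
\end{proof}

\begin{lem}[Null sets]\label{lem:null}
Let $B\subset\R^m$ be an open ball, $m\ge1$, and let $R:B\times\R\to\R$ be real analytic. Let $E\subset\R$ be a Lebesgue null set such that $R(\cdot,s)\not\equiv0$ for every $s\in E$. Then
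\[Z=\{\x\in B: R(\x,s)=0\text{ for some }s\in E\}\]
is a null set.
\end{lem}

\begin{proof}
If $s\in E$ and $R(\x,s)=0$, then $R(\cdot,s)$ vanishes to finite order at $\x$. Hence $(\x,s)$ lies in one of the countably many sets
\[Y_{\beta,k}=\{\partial_\x^\beta R=0,\ \ \partial_{x_k}\partial_\x^\beta R\ne0\}.\]
Let $\x'$ denote $\x$ without its $k$-th coordinate. By the implicit function theorem, $Y_{\beta,k}$ is covered by countably many graphs $x_k=\psi(\x',s)$, each with $\psi$ smooth on an open set $U\subset\R^{m-1}\times\R$. So $Z$ is covered by the images of the null sets $U\cap(\R^{m-1}\times E)$ under the maps $(\x',s)\mapsto(\x',\psi(\x',s))$. A smooth map from an open subset of $\R^m$ to $\R^m$ takes null sets to null sets.
\end{proof}

\section{The gap function - proof of Theorem \ref{thm:rotation}}\label{sec:rotation}

The point of restricting $\x$ to $G$ is that the two extreme terms of
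\[f_\x(t)=c_0+\dots+c_\bd\, e^{2\pi it/L}\]
then do not depend on $\x$. This allows us to label the zeros consistently over all of $G$.

\begin{prop}[Labeled zeros]\label{prop:label}
For a real-rooted pair there are continuous functions $t_j:G\to\R$, $j\in\Z$, such that $\dots\le t_0(\x)\le t_1(\x)\le\dots$ are the zeros of $f_\x$, listed with multiplicity, and
\begin{equation}\label{eq:shift}
t_{j+1}(\x)=t_j(\x+\ba)+L.
\end{equation}
\end{prop}

\begin{proof}
By (a), uniformly in $\x\in G$ and $t\in\R$,
\begin{equation}\label{eq:limits}
\lim_{y\to+\infty}f_\x(t+iy)=c_0,\qquad \lim_{y\to-\infty}e^{2\pi y/L}f_\x(t+iy)=c_\bd\, e^{2\pi it/L}.
\end{equation}
Let $\Omega$ be the open set of $(\x,t)\in G\times\R$ with $f_\x(t)\ne0$. For $(\x,t)\in\Omega$, the function $f_\x$ has no zero on the line $t+i\R$, by (b). Let $2\pi W(\x,t)$ be the increment of its argument along this line, from bottom to top. Since the limits \eqref{eq:limits} are uniform and nonzero, $W$ is well defined and continuous on $\Omega$.

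The function $W$ is also bounded. Indeed, if $p$ has $M$ monomials, then $\re(f_\x(t+iy)/c_0)$ is a nonzero real combination of at most $M$ real exponentials in $y$. By Rolle's theorem it has fewer than $M$ real zeros. On each complementary interval the argument changes by at most $\pi$, so $|W|\le M/2$.

Fix a value of $\arg(c_\bd/c_0)$ and define
\[\cN(\x,t)=\frac tL+W(\x,t)+\frac{\arg(c_\bd/c_0)}{2\pi}.\]
By \eqref{eq:limits} this is an integer, so $\cN$ is locally constant on $\Omega$. Apply the argument principle to a tall rectangle whose vertical sides pass through $t<t'$. In the limit the top side contributes $0$, the bottom side $(t'-t)/L$, and the vertical sides $W(\x,t')-W(\x,t)$. Hence $\cN(\x,t')-\cN(\x,t)$ is the number of zeros of $f_\x$ in $(t,t')$. As $W$ is bounded, $\cN(\x,t)\to\pm\infty$ when $t\to\pm\infty$. The zeros can therefore be labeled by $\Z$, in increasing order and with multiplicity, so that
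\begin{equation}\label{eq:label}
t_j(\x)<t\iff j\le\cN(\x,t)\qquad\text{for }(\x,t)\in\Omega.
\end{equation}

If $t<t_j(\x)<t'$ and $f_\x(t)f_\x(t')\ne0$, then the same inequalities hold near $\x$, because $\cN$ is locally constant. So $t_j$ is continuous. Finally, $f_{\x+\ba}(t)=f_\x(t+L)$ gives $\cN(\x+\ba,t)=\cN(\x,t+L)-1$, and \eqref{eq:shift} follows from \eqref{eq:label}.
\end{proof}

\begin{Def}
The \emph{gap function} of a real-rooted pair is $g=t_1-t_0:G\to\R_{\ge0}$.
\end{Def}

The function $g$ is continuous, and \eqref{eq:shift} gives
\begin{equation}\label{eq:gap}
t_{j+1}(\x)-t_j(\x)=g(\x+j\ba)\qquad\text{for all }j\in\Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rotation}]
Take the pair given by Lemma \ref{lem:pair}. After a shift of the index, $x_j=t_j(0)$. Now apply \eqref{eq:gap} at $\x=0$ and Lemma \ref{lem:weyl}.
\end{proof}

\section{Gap distributions - proof of Theorem \ref{thm:main}}\label{sec:main}

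\begin{lem}[One exceptional value]\label{lem:local}
Every $\x_0\in G$ has an open neighborhood $B$ such that $\mm(B\cap g^{-1}(E))=0$ for every Borel null set $E\subset\R\setminus\{g(\x_0)\}$.
\end{lem}

\begin{proof}
If $n=1$, then $G$ is finite and $B=\{\x_0\}$ will do. Let $n\ge2$. For $k=0,1$, choose an open disk $U_k$ centered at $t_k(\x_0)$ whose closure contains no other zero of $f_{\x_0}$. The two disks may coincide. Let $B$ be a ball around $\x_0$, in the coordinates \eqref{eq:components}, so small that for $\x\in B$ we have $t_k(\x)\in U_k$ and $f_\x\ne0$ on $\partial U_k$.

Let $Z_k(\x)$ be the multiset of zeros of $f_\x$ in $U_k$. Its power sums
\[\sum_{u\in Z_k(\x)}u^r=\frac1{2\pi i}\oint_{\partial U_k}t^r\,\frac{f_\x'(t)}{f_\x(t)}\,dt,\qquad r=0,1,2,\dots,\]
are real analytic in $\x\in B$. In particular its size $m_k$ is constant. Put
\[R(\x,s)=\prod_{u\in Z_0(\x)}\ \prod_{v\in Z_1(\x)}\bigl(s-(v-u)\bigr).\]
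The coefficients of this real polynomial in $s$ are symmetric in the $u$'s and in the $v$'s, so they are polynomials in the power sums. Thus $R$ is real analytic on $B\times\R$, and by construction
\[R(\x,g(\x))=0\quad\text{for }\x\in B,\qquad R(\x_0,s)=(s-g(\x_0))^{m_0m_1}.\]
The second identity shows that $R(\cdot,s)\not\equiv0$ for $s\in E$. The first shows that $B\cap g^{-1}(E)$ lies in the null set of Lemma \ref{lem:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be the gap function of the pair given by Lemma \ref{lem:pair}, and let
\[\rho=g_*\mm.\]
The gaps are the numbers $g(j\ba)$. They are bounded, so a shift of the index does not affect \eqref{eq:def}. Lemma \ref{lem:weyl} with $H=h\circ g$ shows that $\rho$ is the gap distribution of $\mu$. Since $g$ is continuous, $G$ is compact, and nonempty open subsets of $G$ have positive measure,
\begin{equation}\label{eq:supp}
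\supp\rho=g(G).
\end{equation}

(Proof of (1)) Cover $G$ by finitely many of the neighborhoods from Lemma \ref{lem:local}, and let $S$ be the finite set of values of $g$ at their centers. Then $\rho(E)=0$ for every Borel null set $E$ disjoint from $S$. So the restriction of $\rho$ to $\R\setminus S$ is absolutely continuous.

(Proof of (2)) A periodic $\mu$ has finitely many distinct gaps, so $\rho_{ac}=0$. Conversely, if $\rho_{ac}=0$, then $g(G)$ is finite by (1) and \eqref{eq:supp}, and so $g$ is constant on each component of $G$. By \eqref{eq:components}, the points $j\ba$ and $(j+\gamma)\ba$ lie in the same component. The sequence of gaps therefore has period $\gamma$. Hence $x_{j+\gamma}-x_j$ is a constant, which is positive because $x_j\to\infty$, and this constant is a period of $\mu$.

(Proof of (3)) Every gap is a value of $g$, and so lies in $\supp\rho$ by \eqref{eq:supp}.
\end{proof}

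\begin{remark}[Shape of the support]
By \eqref{eq:components} and \eqref{eq:supp}, the support of $\rho$ is a union of at most $\gcd(d_1,\dots,d_n)$ compact intervals, some of which may be points.
\end{remark}

\section{Dependence on $p$ and $\ell$ - proof of Theorem \ref{thm:dep}}\label{sec:dep}

\begin{lem}[Lee-Yang pairs]\label{lem:LY}
Let $p\in\LY_\bd(n)$. Then $p^*(\z)=\z^\bd p(1/z_1,\dots,1/z_n)$ has no zero in $\D^n$. For every $\ell\in\R_+^n$ the pair $(p,\ell)$ is real-rooted, with the same $\bd$.
\end{lem}

\begin{proof}
A zero of $p^*$ in $\D^n$ must lie on a coordinate hyperplane. No $z_k$ divides $p^*$, so these zeros form a set of complex dimension at most $n-2$. The zero set of $p^*$ has dimension $n-1$ at each of its points, so it misses $\D^n$. Thus $c_0=p(0)$ and $c_\bd=p^*(0)$ are nonzero, which gives (a). Condition (b) is immediate from the definition of a Lee-Yang polynomial.
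\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Let $g_\ell$ be the gap function of $(p,\ell)$ and put $\nu_{p,\ell}=(g_\ell)_*\mm$. By \eqref{eq:gap} and Lemma \ref{lem:weyl}, this is the gap distribution when $\ell$ has $\Q$-linearly independent entries.

(Proof of (1)) Neither $G$ nor $\mm$ depends on $\ell$. The limits \eqref{eq:limits} are locally uniform in $\ell\in\R_+^n$, so $\cN$ is locally constant in $(\x,t,\ell)$. By \eqref{eq:label}, $g_\ell(\x)$ is jointly continuous in $(\x,\ell)$. Hence $\int h\circ g_\ell\,d\mm$ is continuous in $\ell$ for every $h\in C(\R)$.

(Proof of (2)) For $\ell=\one$ we have $f_\x(t)=p_\x(e^{it})$. By \eqref{eq:gap}, the angles between consecutive roots of $p_\x$ are $g_\one(\x+j\ba)$, $1\le j\le|\bd|$. Translation invariance of $\mm$ gives $\nu_{p,\one}=\int_G\gaps(p_\x)\,d\mm(\x)$. Replacing $\x$ by $\x+t\one$ rotates the roots and leaves $\gaps(p_\x)$ unchanged. The claim follows, because $(\x,t)\mapsto\x+t\one$ is a surjective homomorphism from $G\times\R/2\pi\Z$ to $\R^n/2\pi\Z^n$, and so carries Haar measure to Haar measure.

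(Proof of (3)) By Section \ref{sec:main} we only have to exclude atoms. Suppose that $A=g_\ell^{-1}(\Delta)$ has $\mm(A)>0$. Put $q(\z)=p(\exp(i\Delta\ell)\z)$ if $\Delta>0$, and $q=\sum_k\ell_kz_k\,\partial p/\partial z_k$ if $\Delta=0$. Let $V$ be the set of $\y\in\R^n/2\pi\Z^n$ such that $p$ and $q$ both vanish at $\exp(i\y)$. For $\x\in A$ we have $\x+t_0(\x)\ell\in V$. So $V+\R\ell$ contains $A+\R\ell$, which has positive volume because $\ell$ is transverse to $G$. Hence $\dim V\ge n-1$.

Coprime polynomials cut out a variety of complex dimension at most $n-2$, which meets the totally real manifold $\T^n$ in real dimension at most $n-2$. So $p$ divides $q$, and comparing degrees shows that $q=cp$ for a constant $c$. For $\Delta=0$ this is impossible, since $q\not\equiv0$ and $q(0)=0\ne p(0)$. For $\Delta>0$ we get $c=1$, so $\Delta\langle\alpha,\ell\rangle\in2\pi\Z$ for every exponent $\alpha$ of $p$. By $\Q$-linear independence all exponents are multiples of $\bd'$. Then $p$ is a polynomial in $\z^{\bd'}$ and splits into binomials, contrary to the hypothesis.
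\end{proof}

\section{Proof of Theorem \ref{thm:min}}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $F(\y)=p(\exp(i\y))$, and let $\mathcal P$ be the linear space of polynomials in the single monomial $\z^{\bd'}$.

(Uniform discreteness) The measure $\mu_{p,\ell}$ has unit masses and uniformly discrete support exactly when its gaps are bounded away from $0$. Since $(j\ba)$ is dense in $G$, this means $\min g>0$. By \eqref{eq:gap}, it is equivalent that no $f_\x$ with $\x\in G$ has a multiple zero. As $G+\R\ell$ is the whole torus, this says that $F$ and $\langle\ell,\nabla F\rangle$ have no common real zero.

That condition clearly implies (i). Conversely, suppose (i) holds and $\y$ is a common real zero. Near $\y$ the complex zero set of $F$ is smooth and tangent to $\ell$, so it contains a holomorphic curve $w\mapsto\y+w\ell+O(w^2)$. Taking $w=i\varepsilon$ with small $\varepsilon>0$ gives a zero of $p$ in $\D^n$, a contradiction.

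(Periodicity) Assuming (i), we show that
\[\mu_{p,\ell}\text{ is periodic}\ \Longrightarrow\ p\in\mathcal P\ \Longrightarrow\ \text{(ii) fails}\ \Longrightarrow\ \mu_{p,\ell}\text{ is periodic}.\]
If $T>0$ is a period, then $f_0(t+T)/f_0(t)=e^{bt+c}$ by Hadamard's factorization theorem. This ratio tends to $1$ as $\im t\to+\infty$, so it is identically $1$. Hence $T\langle\alpha,\ell\rangle\in2\pi\Z$ for every exponent $\alpha$, and $p\in\mathcal P$ by $\Q$-linear independence. If $p\in\mathcal P$, then $p$ is a constant times a product of binomials $1-c\z^{\bd'}$, which are irreducible because $\bd'$ is primitive. If (ii) fails, then $\mu_{p,\ell}$ is a finite sum of counting measures of arithmetic progressions. Its gaps are bounded away from $0$, so the steps of these progressions are commensurable and $\mu_{p,\ell}$ is periodic. This proves the first assertion of the theorem.

(Perturbation) We use Nuij's operator $1+\lambda\frac{d}{dt}$ \cite{Nuij}. Alon and Vinzant apply it after a M\"obius transformation, while we apply it directly on the torus. Let $K=|\bd|$, and let $\mathcal D$ multiply $\z^\alpha$ by $1+i\lambda(|\alpha|-K/2)\ne0$, so that $p_\lambda=\mathcal D^{K-1}p$. For fixed $\z$ write $p(s\z)=c_0\prod_{k=1}^K(1-b_ks)$. Logarithmic differentiation at $s=1$ gives
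\[\frac{\mathcal Dp(\z)}{p(\z)}=1-\frac{i\lambda}2\sum_{k=1}^K\frac{1+b_k}{1-b_k}\qquad\text{when }p(\z)\ne0.\]
If $\z\in\D^n$, then all $|b_k|<1$. If $\z\in(\C\setminus\overline\D)^n$, then all $|b_k|>1$, because $c_\bd\ne0$. In both cases the real parts of the summands are nonzero and of one sign, so the right side is not real. Thus $\mathcal Dp\in\LY_\bd(n)$.

For $\z\in\T^n$ we have $b_k=e^{-i\theta_k}$ with $\theta_k$ real. Passing from $p$ to $\mathcal Dp$ replaces $u(t)=e^{-iKt/2}p(e^{it}\z)$ by $u+\lambda u'$. This lowers the multiplicity of each zero of $u$ by one. All new zeros are simple, since $u'/u=\frac12\sum_k\cot\frac{t-\theta_k}2$ has negative derivative. After $K-1$ steps all zeros are simple, for every $\z\in\T^n$, and so $p_\lambda$ satisfies (i).

(Genericity) We have seen that (i) and (ii) hold exactly when (i) holds and $p\notin\mathcal P$. Each of these two conditions defines a subset of $\LY_\bd(n)$ that is semialgebraic, by Tarski--Seidenberg, and open, since $\T^n$ is compact and $\mathcal P$ is closed. It remains to see that each subset is dense. For (i), let $\lambda\to0$. For the other, let $p\in\mathcal P\cap\LY_\bd(n)$ and $0<\varepsilon<1$, and put
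\[p^\varepsilon(\z)=(1+\varepsilon z_1)^{d_1}\,p\Bigl(\frac{z_1+\varepsilon}{1+\varepsilon z_1},z_2,\dots,z_n\Bigr).\]
This operation preserves non-vanishing on $\D^n$ and commutes with $p\mapsto p^*$, so $p^\varepsilon\in\LY_\bd(n)$ by Lemma \ref{lem:LY}. Since $n\ge2$, every member of $\mathcal P$ is constant on the $z_1$-axis, whereas $p^\varepsilon(z_1,0,\dots,0)=c_0(1+\varepsilon z_1)^{d_1}$. So $p^\varepsilon\notin\mathcal P$, and $p^\varepsilon\to p$ as $\varepsilon\to0$.
\end{proof}

\end{document}
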